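# Surjectivity of the K3 period map by adding ample classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a positive three-plane in the second cohomology of the K3 manifold is the period of a hyperkähler metric exactly when it is orthogonal to no (−2)-class. The proof repeats one operation: rotate the complex structure, then add an ample class to the Kähler class. It uses no Torelli theorem, no deformation theory of complex structures, no description of the Kähler cone and no Gromov–Hausdorff limits.

## 1. Introduction

Let $M$ be the K3 manifold, that is, the oriented 4-manifold underlying a smooth quartic surface. Put $\Lambda=H^2(M,\mathbb Z)$ and $V=\Lambda\otimes\mathbb R$. The intersection form $x\cdot y$ has signature $(3,19)$. A *root* is a class $\delta\in\Lambda$ with $\delta^2=-2$. Let $Gr^+$ be the manifold of positive definite 3-planes in $V$, and let $Gr^{+,\circ}$ be the set of those orthogonal to no root.

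A hyperkähler metric $g$ on $M$ is given by a *hyperkähler triple*: closed 2-forms $\omega_1,\omega_2,\omega_3$ with $\omega_a\wedge\omega_b=2\delta_{ab}\,d\mathrm{Vol}_g$. Its *period* $\mathbb H_g^+\in Gr^+$ is the span of their classes. Let $\mathcal R\subset Gr^+$ be the set of all periods.

**Theorem.** $\mathcal R=Gr^{+,\circ}$.

Scaling $g$ to diameter 1 does not change its period. Dividing by $\mathrm{Aut}(\Lambda)$ therefore gives the theorem as stated by Liu [Li, Theorem 1].

### Earlier proofs

The theorem goes back to Todorov [To]. There are three established routes.

1. **The classical route** is due to Todorov, Looijenga [Lo] and Siu [Si]; see also [Ast] and [BHPV, Ch. VIII]. Yau's theorem and hyperkähler rotation realise a dense family of planes containing rational vectors. The other planes are reached by convexity of the Kähler cone. The global Torelli theorem is used to put the approximating classes on a single surface.

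2. **The modern route**, the shortest so far, is found in [Bu2] and [Hu, Chs. 7–8], and in all dimensions in [AV]. Besides Yau's theorem and local Torelli, it uses the numerical characterisation of Kähler classes among all *real* $(1,1)$-classes, due to Buchdahl [Bu1], Lamari [La] and Demailly–Păun [DP]. This deep result, proved with positive currents, supplies the irrational Kähler classes.

3. **Liu's route** [Li] avoids Yau's theorem by showing that the period map is open and proper. It uses orbifold compactness for Einstein metrics, Kronheimer's classification of ALE spaces, and the collapsing theory of Sun–Zhang [SZ].

### What is new

Our proof never needs a criterion for an irrational class to be Kähler. It only adds an ample class to a class already known to be Kähler.

Given a period $P$ and a rational vector $h$ close to $P$, we rotate the complex structure so that $h$ has type $(1,1)$. A one-line inequality shows that $h$ is then ample. Adding a multiple of $h$ to the Kähler class moves $P$ towards $h$ (Lemma 2). Finitely many such moves fill out a whole neighbourhood of $P$. This proves at once that $\mathcal R$ is both open and closed in $Gr^{+,\circ}$ (Lemma 3).

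Beyond Hodge theory, Riemann–Roch and adjunction, we use only Yau's theorem on a fixed surface and the classical Nakai criterion for line bundles. Thus the Torelli theorems and the Kähler cone theorem are removed from routes 1 and 2. Unlike route 3, we do use Yau's theorem. To show the full cost, the appendix proves the cases of both inputs that we need, in under two pages.

Alternating rotation with Yau's theorem is Todorov's idea, and Nakai's criterion is applied to rational classes in the classical route. Adding a divisor class to a symplectic class is familiar as the inflation of Lalonde and McDuff. Lemma 3 adapts a standard principle of control theory: vector fields that positively span the tangent space give local controllability.

## 2. Standard tools

**(A) Rotation.** Let $P=\mathbb H_g^+$ and $0\ne\kappa\in P$. Put $W=P\cap\kappa^\perp$. After scaling $g$ and applying an element of $O(3)$ to its triple, we have $[\omega_1]=\kappa$. Then $M$ carries a complex structure $X$ with Kähler form $\omega_1$ and nowhere vanishing holomorphic 2-form $\Omega=\omega_2\pm i\omega_3$. The classes of $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ span $W$, so
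$$H^{1,1}(X,\mathbb R)=W^\perp=\mathbb R\kappa\oplus P^\perp .$$
Since the canonical bundle is trivial, adjunction gives $C^2=2p_a(C)-2$ for every irreducible curve $C$. Riemann–Roch and Serre duality give
$$h^0(L)+h^0(L^{-1})\ge 2+\tfrac12L^2 \tag{1}$$
for every line bundle $L$.

**(B) Yau's theorem** [Y]. *On a compact Kähler surface with a nowhere vanishing holomorphic 2-form $\Omega$, every Kähler class contains a Kähler form $\omega'$ such that $\omega'^2$ is a constant multiple of $\Omega\wedge\bar\Omega$.*

After scaling $\Omega$, the forms $\omega',\operatorname{Re}\Omega,\operatorname{Im}\Omega$ are a hyperkähler triple. Applied to a quartic, this gives $\mathcal R\neq\emptyset$. In the situation of (A), it gives $W\oplus\mathbb R\kappa'\in\mathcal R$ for every Kähler class $\kappa'$ on $X$.

**(C) Nakai's criterion** [BHPV, §IV.6]. *A line bundle $L$ on a compact complex surface is ample if $L^2>0$ and $L\cdot C>0$ for every irreducible curve $C$.*

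By the Lefschetz $(1,1)$-theorem, a *rational* $(1,1)$-class on $X$ satisfying these inequalities is therefore Kähler.

The following easy half of the theorem is well known.

**Lemma 1.** $\mathcal R\subset Gr^{+,\circ}$.

*Proof.* Suppose a root $\delta$ is orthogonal to $P\in\mathcal R$. Choose $\kappa$ and $X$ as in (A). Then $\delta$ has type $(1,1)$, so $\delta=c_1(L)$ for some line bundle $L$. By (1), either $\delta$ or $-\delta$ is the class of a nonzero effective divisor. That divisor has positive area, which contradicts $\kappa\cdot\delta=0$. ∎

## 3. Moving a period towards a rational vector

Given $P\in Gr^+$, write each $x\in V$ as $x^++x^-$ with $x^+\in P$ and $x^-\in P^\perp$. The form is definite on both summands. Put $|x^\pm|=|x^\pm\cdot x^\pm|^{1/2}$. These numbers depend continuously on $(P,x)$.

Consider the cone
$$E=\{x\in V: x^2\ge0\}\ \cup\bigcup_{\delta\text{ a root}}\mathbb R\delta .$$
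By adjunction, $E$ contains the class of every irreducible curve on every surface $X$ as in (A).

The cone $E$ is closed. Indeed, fix a Euclidean norm $\|\cdot\|$ on $V$. Each bounded set contains only finitely many roots, and $(\delta/\|\delta\|)^2=-2/\|\delta\|^2$. So the unit vectors $\delta/\|\delta\|$ accumulate only at vectors of square zero.

Call $h\in V$ **good at $P$** if
$$|h^-|\,|c^-|<|h^+|\,|c^+|\qquad\text{for all } c\in E\setminus\{0\}.$$
This notion has three properties.

- **(G1)** If $h$ is good at $P$, then $h^2>0$. To see this, take $c\neq0$ with $c^2=0$, so that $|c^+|=|c^-|>0$.
- **(G2)** Goodness is an open condition on $(P,h)$. It suffices to test it on the compact set $E\cap\{\|c\|=1\}$.
- **(G3)** If $P\in Gr^{+,\circ}$, every nonzero $h\in P$ is good at $P$. Here $h^-=0$. Also $c^+\ne0$ for all $c\in E\setminus\{0\}$, because $P^\perp$ is negative definite and contains no root.

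For $h^2>0$, let $S_h^t\in GL(V)$ be the one-parameter group that multiplies $h$ by $e^t$ and fixes $h^\perp$ pointwise:
$$S_h^t(x)=x+(e^t-1)\,\frac{x\cdot h}{h^2}\,h .$$

**Lemma 2.** *If $P\in\mathcal R$ and $h\in\Lambda\otimes\mathbb Q$ is good at $P$, then $S_h^tP\in\mathcal R$ for all $t\ge0$.*

*Proof.* By (G1), $h^2>0$, and so $h^+\neq0$. Apply (A) with $\kappa=h^+$ to obtain $X$ and $W$. Then
$$h=h^++h^-\in\mathbb Rh^+\oplus P^\perp=H^{1,1}(X,\mathbb R).$$

Let $c\in E$ be the class of an irreducible curve on $X$. Since $c$ has type $(1,1)$, its component $c^+$ is a multiple of $h^+$. The multiple is positive because $h^+$ is Kähler. The Cauchy–Schwarz inequality in $P^\perp$ now gives
$$h\cdot c\ \ge\ |h^+|\,|c^+|-|h^-|\,|c^-|\ >\ 0 .$$
By (C), $h$ is a Kähler class on $X$. Hence so is
$$\kappa'=S_h^t(h^+)=h^++(e^t-1)\,\frac{|h^+|^2}{h^2}\,h\qquad(t\ge0).$$
Since $W\perp h$, the map $S_h^t$ fixes $W$. Therefore $S_h^tP=W\oplus\mathbb R\kappa'$, which lies in $\mathcal R$ by (B). ∎

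## 4. Proof of the theorem

The rest of the argument is calculus on the Grassmannian.

**Lemma 3.** *Every $P\in Gr^{+,\circ}$ has an open neighbourhood in $Gr^+$ that is either contained in $\mathcal R$ or disjoint from $\mathcal R$.*

*Proof.* The tangent space of $Gr^+$ at $P$ is $T=\mathrm{Hom}(P,P^\perp)$. For $h^2>0$, the velocity of the curve $S_h^tP$ at $t=0$ is
$$v(h):\ x\longmapsto \frac{x\cdot h^+}{h^2}\,h^- .$$
It depends continuously on $h$.

*Choosing the directions.* Take orthonormal bases $e_1,e_2,e_3$ of $P$ and $n_1,\dots,n_{19}$ of $P^\perp$, where $n_b^2=-1$. Let $h_1,\dots,h_N$ be the $N=114$ vectors $e_a\pm\varepsilon n_b$. For small $\varepsilon>0$ they are good at $P$, by (G3) and (G2). Their velocities consist of a basis of $T$ together with its negatives. So the linear map
$$D:\mathbb R^N\to T,\qquad D(t)=\sum_i t_i\,v(h_i),$$
is onto and kills $(1,\dots,1)$.

Surjectivity is an open condition, and the kernel of a surjection varies continuously. We may therefore replace the $h_i$ by nearby **rational** vectors, still good at $P$, so that $D$ is still onto and kills some vector $w$ with all entries positive.

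*Composing the moves.* For $t\in\mathbb R^N$ define 3-planes
$$P_0(t)=P,\qquad P_k(t)=S_{h_k}^{t_k}P_{k-1}(t),\qquad F(t)=P_N(t).$$
Then $F(0)=P$ and $dF_0=D$. Using (G2), choose a cube $B=(-\eta,\eta)^N$ so small that, throughout $B$:

- every $P_k(t)$ lies in $Gr^+$;
- every $h_i$ is good at every $P_k(t)$;
- $F$ is a submersion.

Put $B_+=(0,\eta)^N$ and $B_-=(-\eta,0)^N$. Applying Lemma 2 $N$ times gives
$$P\in\mathcal R\ \Longrightarrow\ F(B_+)\subset\mathcal R. \tag{2}$$
For $t\in B_-$ we have $P_{k-1}(t)=S_{h_k}^{-t_k}P_k(t)$ with $-t_k>0$. Applying Lemma 2 in the reverse order gives
$$F(B_-)\cap\mathcal R\neq\emptyset\ \Longrightarrow\ P\in\mathcal R. \tag{3}$$

The fibre $F^{-1}(P)\cap B$ is a submanifold whose tangent space at $0$ is $\ker D$. It therefore contains a curve $s\mapsto sw+o(s)$. This curve lies in $B_+$ for small $s>0$ and in $B_-$ for small $s<0$. Since submersions are open maps,
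$$O=F(B_+)\cap F(B_-)$$
is an open neighbourhood of $P$. If $O$ meets $\mathcal R$, then $P\in\mathcal R$ by (3), and then $O\subset\mathcal R$ by (2). ∎

**Proof of the Theorem.** By (B) and Lemmas 1 and 3, $\mathcal R$ is a nonempty, open and closed subset of $Gr^{+,\circ}$. It remains to check that $Gr^{+,\circ}$ is connected.

Fix $P\in Gr^+$. The positive 3-planes are exactly the graphs of the linear maps $A:P\to P^\perp$ of operator norm less than 1. This identifies $Gr^+$ with a convex open subset of $\mathbb R^{57}$. The graph of $A$ is orthogonal to a root $\delta$ exactly when
$$Ax\cdot\delta^-=-x\cdot\delta^+\quad\text{for all }x\in P.$$
Since $\delta^-\ne0$, this defines an affine subspace $Z_\delta$ of codimension 3.

Let $A_1,A_2\in Gr^{+,\circ}$. The affine spans of the sets $Z_\delta\cup\{A_j\}$ form a countable family of proper affine subspaces. Choose $A\in Gr^+$ outside all of them. Then the segments $[A_1,A]$ and $[A,A_2]$ miss every $Z_\delta$, so they join $A_1$ to $A_2$ in $Gr^{+,\circ}$. ∎

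## Appendix. Proofs of the two quoted inputs

These arguments are standard. A reader who accepts (B) and (C) can skip them.

### The part of (C) that is used

Lemma 2 only needs $h$ to contain a semipositive $(1,1)$-form, since a Kähler form plus a semipositive closed form is Kähler. Let $L$ be a line bundle whose class is a positive multiple of $h$. We showed that $L^2>0$ and $L\cdot C>0$ for every irreducible curve $C$. Also $L\cdot\kappa>0$, since $\kappa=h^+$. We follow [Ha, V.1.10].

Since $L\cdot\kappa>0$, the bundle $L^{-1}$ has no nonzero section. So (1) gives $L=\mathcal O(Z)$ for a nonzero effective divisor $Z$. The restriction $L|_Z$ has positive degree on each component of the compact curve $Z$, so it is ample. For large $m$, therefore, $L^m|_Z$ is globally generated and $H^1(Z,L^m|_Z)=0$.

The exact sequence
$$0\to L^{m-1}\to L^m\to L^m|_Z\to0$$
shows that $H^1(X,L^{m-1})\to H^1(X,L^m)$ is onto for large $m$. These spaces are finite dimensional, so the map is eventually bijective. Then every section of $L^m|_Z$ extends to $X$, and $L^m$ has no base point on $Z$. It has none off $Z$ either, because of the divisor $mZ$. Pulling back the Fubini–Study form by the resulting map to projective space gives the required form.

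### Proof of (B)

This is Yau's argument [Y], using the Chern–Lu formula [Lu] and Calabi's third-order estimate in the form given in [PSS].

Let $\omega$ be a Kähler form, scaled so that $\int\omega^2=1$. Write $\Omega\wedge\bar\Omega=e^f\omega^2$. For $s\in[0,1]$ consider
$$\omega'=\omega+i\partial\bar\partial\varphi>0,\qquad \omega'^2=e^{sf+b}\,\omega^2,\qquad \int\varphi\,\omega^2=0. \tag{4}$$
Necessarily $b=-\log\int e^{sf}\omega^2$. We want a solution at $s=1$, and $\varphi=0$ is one at $s=0$.

Let $\Delta'=\operatorname{tr}_{\omega'}i\partial\bar\partial$. The linearisation of $(\varphi,b)\mapsto\log(\omega'^2/\omega^2)-b$ is $(\psi,\beta)\mapsto\Delta'\psi-\beta$. This is an isomorphism from $\{\psi\in C^{3,\alpha}:\int\psi\,\omega^2=0\}\times\mathbb R$ to $C^{1,\alpha}$. So the set of solvable $s$ is open, and the solutions are smooth by Schauder theory.

Closedness follows from the estimates below, in which constants $C$ are independent of $s$. Note that $\mathrm{Ric}(\omega')=(1-s)\,\mathrm{Ric}(\omega)$.

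*Bound on $\varphi$.* For $p\ge2$, Stokes' theorem gives
$$\int\varphi|\varphi|^{p-2}(\omega^2-\omega'^2)=(p-1)\int|\varphi|^{p-2}\,i\partial\varphi\wedge\bar\partial\varphi\wedge(\omega+\omega').$$
Use (4) on the left and drop the nonnegative $\omega'$ term on the right. With norms taken for $\omega$, we get
$$\big\|\nabla(\varphi|\varphi|^{p/2-1})\big\|_2^2\le Cp\,\|\varphi\|_p^{p-1}.$$
For $p=2$, the Poincaré inequality gives $\|\varphi\|_2\le C$. Put $a_p=\max(1,\|\varphi\|_p)$. The Sobolev embedding $W^{1,2}\subset L^4$ gives $a_{2p}\le(Cp)^{1/p}a_p$. Iterating over $p=2,4,8,\dots$ yields $\|\varphi\|_\infty\le C$.

*Bound on $\omega'$.* Let $g,g'$ be the two metrics, $R,R'$ their curvatures, and $\Psi=\nabla'-\nabla$ the difference of their connections. Put $u=\operatorname{tr}_{\omega'}\omega$. Let $|\Psi|_*$ be the norm of $\Psi^k_{ij}$ computed with $g'$ on the lower indices and $g$ on the upper index. The Chern–Lu formula reads
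$$\Delta'u=|\Psi|_*^2+g'^{i\bar l}g'^{k\bar j}R'_{k\bar l}\,g_{i\bar j}-g'^{i\bar j}g'^{k\bar l}R_{i\bar jk\bar l}\ \ge\ |\Psi|_*^2-C_0u^2, \tag{5}$$
where $C_0$ depends only on $\omega$.

Since $\partial_iu=-g'^{j\bar l}\Psi^k_{ij}g_{k\bar l}$, Cauchy–Schwarz gives $|\partial u|_{g'}^2\le u|\Psi|_*^2$. Hence $\Delta'\log u\ge-C_0u$. As $\Delta'\varphi=2-u$, we obtain
$$\Delta'\big(\log u-(C_0+1)\varphi\big)\ge u-2(C_0+1).$$
The maximum principle and the bound on $\varphi$ give $u\le C$. Together with (4), this gives $C^{-1}\omega\le\omega'\le C\omega$.

*Bound on $\Psi$.* We have $\nabla'_{\bar l}\Psi^k_{ij}=R_{i\bar lj}{}^k-R'_{i\bar lj}{}^k$. The Bianchi identity then gives
$$g'^{m\bar l}\nabla'_m\nabla'_{\bar l}\Psi^k_{ij}=g'^{m\bar l}\nabla'_mR_{i\bar lj}{}^k-g'^{k\bar l}\nabla'_iR'_{j\bar l}.$$
The right side is $O(1+|\Psi|)$, because $\nabla'=\nabla+\Psi$ and $R'_{j\bar l}=(1-s)R_{j\bar l}$. Interchanging the two derivatives on the left adds only contractions of $\mathrm{Ric}(\omega')$ with $\Psi$. Hence
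$$\Delta'|\Psi|_{g'}^2\ge-C|\Psi|_{g'}^2-C.$$
By (5), for a large constant $K$,
$$\Delta'\big(|\Psi|_{g'}^2+Ku\big)\ge|\Psi|_{g'}^2-C.$$
The maximum principle now bounds $\Psi$.

Thus $\omega'$ is bounded in $C^1$. Since $\Delta_\omega\varphi=\operatorname{tr}_\omega\omega'-2$, it follows that $\varphi$ is bounded in $C^{2,\alpha}$. Differentiating (4) and applying the Schauder estimates repeatedly bounds all derivatives of $\varphi$. By Arzelà–Ascoli the set of solvable $s$ is closed, so it contains $1$. ∎

## References

- [AV] E. Amerik, M. Verbitsky, *Teichmüller space for hyperkähler and symplectic structures*, J. Geom. Phys. 97 (2015); arXiv:1503.01201.
- [Ast] A. Beauville, J.-P. Bourguignon, M. Demazure (eds.), *Géométrie des surfaces K3: modules et périodes*, Astérisque 126 (1985).
- [BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.
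- [Bu1] N. Buchdahl, *On compact Kähler surfaces*, Ann. Inst. Fourier 49 (1999), 287–302.
- [Bu2] N. Buchdahl, *Compact Kähler surfaces with trivial canonical bundle*, Ann. Global Anal. Geom. 23 (2003), 189–204.
- [DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004), 1247–1274.
- [Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- [Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.
- [La] A. Lamari, *Le cône kählérien d'une surface*, J. Math. Pures Appl. 78 (1999), 249–263.
- [Li] H. Liu, *A short proof of the surjectivity of the period map on K3 manifolds*, arXiv:2304.09501.
- [Lo] E. Looijenga, *A Torelli theorem for Kähler–Einstein K3 surfaces*, in Geometry Symposium, Utrecht 1980, Lecture Notes in Math., Springer, 1981, 107–112.
- [Lu] Y.-C. Lu, *Holomorphic mappings of complex manifolds*, J. Differential Geom. 2 (1968), 299–312.
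- [PSS] D. H. Phong, N. Sesum, J. Sturm, *Multiplier ideal sheaves and the Kähler–Ricci flow*, Comm. Anal. Geom. 15 (2007), 613–632.
- [Si] Y.-T. Siu, *A simple proof of the surjectivity of the period map of K3 surfaces*, Manuscripta Math. 35 (1981), 311–321.
- [SZ] S. Sun, R. Zhang, *Collapsing geometry of hyperkähler 4-manifolds and applications*, Acta Math. 232 (2024).
- [To] A. Todorov, *Applications of the Kähler–Einstein–Calabi–Yau metric to moduli of K3 surfaces*, Invent. Math. 61 (1980), 251–265.
- [Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
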